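# Nilpotent varieties and crystals for arbitrary generalized Cartan matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandakumar and Tingley realized the crystal $B(-\infty)$ of a symmetrizable Kac–Moody algebra on the irreducible components of the nilpotent varieties of a modulated graph. We remove the symmetrizability hypothesis. For every generalized Cartan matrix we construct a modulated graph whose components realize $B(-\infty)$ and, after framing, all the crystals $B(-\lambda)$. These spaces are infinite-dimensional, and a rigidity theorem replaces the usual dimension count. We also extend the Nandakumar–Tingley theorem from fields to division algebras. For a general modulated graph we realize $B(-\infty)$ on closures of strata, and show that components alone may not suffice.

## 1. Introduction

### 1.1. Previous results

In symmetric type, Kashiwara and Saito [KS] realized $B(-\infty)$ on the irreducible components of Lusztig's nilpotent varieties [L]. Saito [Sai] did the same for the crystals of integrable modules. In symmetrizable type the following is known.

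- Savage [Sav] uses components fixed by a diagram automorphism.
- Nandakumar and Tingley [NT] use all components for the Dlab–Ringel preprojective algebra [DR] of a modulated graph. Their vertex rings are finite field extensions of an infinite field. They leave the case of division rings open.
- Geiss, Leclerc and Schröer [GLS] use components of maximal dimension for their generalized preprojective algebras. Hoskins, Jackson and Vernet [HJV] extend this to the crystals of integrable modules.
- Fei [F] uses a species over $\mathbb C((t))$ to lift the crystal of [GLS] to a basis of $U(\mathfrak n)$.

All these constructions require a symmetrizer. The crystals do not: they exist combinatorially for every generalized Cartan matrix [J, JL]. To my knowledge, no realization by quiver varieties was known for any non-symmetrizable matrix.

### 1.2. The crystals

Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. For $v=\sum v_j\alpha_j$ put $\langle v,\check\alpha_i\rangle=\sum_jc_{ij}v_j$ and $|v|=\sum v_j$. We use the lowest weight conventions of [NT].

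A *word* is a sequence $\mathbf i=(i_1,i_2,\dots)$ in which each element of $I$ occurs infinitely often. For a finitely supported sequence $a=(a_1,a_2,\dots)$ of natural numbers, set
$$\operatorname{wt}a=\sum_pa_p\alpha_{i_p},\qquad \sigma_p(a)=a_p+\sum_{q>p}c_{i_pi_q}a_q,\qquad \varphi_i(a)=\max_{i_p=i}\sigma_p(a).$$
The operator $e_i$ adds $1$ to $a_p$, where $p$ is least with $i_p=i$ and $\sigma_p(a)=\varphi_i(a)$. Its partial inverse is $f_i$. Let $B_{\mathbf i}$ be the set generated from $0$ by the $e_i$.

For symmetrizable $C$, Kashiwara's embedding theorem identifies $B_{\mathbf i}$ with the crystal $B(-\infty)$ of $U_q^+$ [K, NZ]. For general $C$ it is the standard model of $B(-\infty)$ [J], and we take it as the definition. Our proof also recovers its independence of $\mathbf i$.

For $\lambda\in\mathbb N^I$, the crystal $B(-\lambda)$ is generated from $0$ by applying $e_i$ to an element $b$ only when
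$$\varphi_i(b)+\lambda_i-\langle\operatorname{wt}b,\check\alpha_i\rangle>0. \tag{1}$$
Its weights are shifted by $-\lambda$. For symmetrizable $C$, this is the crystal of the integrable module of lowest weight $-\lambda$ [N].

### 1.3. New results

Let $k$ be an infinite field. A *modulated graph over $k$* consists of:

- division $k$-algebras $F_i$, for $i\in I$;
- $(F_i,F_j)$-bimodules $M_{ij}$ for $i\ne j$, finite-dimensional on each side, on which $k$ acts centrally;
- nondegenerate $F_i$-bimodule pairings $M_{ij}\otimes_{F_j}M_{ji}\to F_i$, written $m\cdot m'$.

Its Cartan matrix has $c_{ij}=-\dim_{F_i}M_{ij}$ for $i\neq j$. Let $\Lambda(v)$ be the space of nilpotent modules of dimension vector $v$ over its preprojective algebra (§2.1). Let $\mathfrak L(v,\lambda)$ be the framed version (§7).

If all $\dim_kF_i$ are finite, these numbers symmetrize $C$. A non-symmetrizable matrix therefore forces infinite-dimensional spaces. We give them the *curve topology* (§2.2): a set is open if it contains almost all points of each rational curve that it meets. In the finite-dimensional case, this topology gives the same components as the Zariski topology, up to taking closures.

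As in [KS, NT], the operators $e_i$ and $e_i^*$ are generic extension by the simple module $S_i$, at the socle and at the top respectively.

**Theorem A.** *For every generalized Cartan matrix $C$, symmetrizable or not, there is an explicit modulated graph over $\mathbb C$ with Cartan matrix $C$ and commutative $F_i$ for which there are crystal isomorphisms*
$$\coprod_v\operatorname{Irr}\Lambda(v)\cong B(-\infty),\qquad \coprod_v\operatorname{Irr}\mathfrak L(v,\lambda)\cong B(-\lambda)\quad(\lambda\in\mathbb N^I). \tag{2}$$
*The first holds both for the operators $e_i$ and for the operators $e_i^*$.*

**Theorem B.** *The isomorphisms (2) hold for every modulated graph whose division algebras $F_i$ are finite-dimensional over $k$. This is true in both the Zariski topology and the curve topology. Every Zariski component of $\Lambda(v)$ has dimension $\frac12\sum_{i\ne j}v_iv_j\dim_kM_{ij}$.*

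The main theorem of [NT] is the first isomorphism of Theorem B for commutative $F_i$.

Both theorems rest on a result about all modulated graphs. Given a word $\mathbf i$ and a nilpotent module $x=x_0$, let $x_p$ be the kernel of the map from $x_{p-1}$ onto its largest quotient supported at $i_p$. Write this quotient as $S_{i_p}^{a_p}$. We call $a_{\mathbf i}(x)=(a_1,a_2,\dots)$ the *string* of $x$. Let $\Lambda^a_{\mathbf i}\subset\Lambda(\operatorname{wt}a)$ be the stratum of modules with string $a$.

**Theorem C.** *For every modulated graph over $k$, the following hold.*

1. *The stratum $\Lambda^a_{\mathbf i}$ is nonempty if and only if $a\in B_{\mathbf i}$. It is then irreducible.*
2. *The set $B$ of closures of nonempty strata is independent of $\mathbf i$. The map $a\mapsto\overline{\Lambda^a_{\mathbf i}}$ is a crystal isomorphism $B_{\mathbf i}\to(B,e_i)$. Also $(B,e_i^*)\cong B(-\infty)$.*
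3. *The irreducible components of $\Lambda(v)$ are the maximal members of $B$ of weight $v$.*

In §8 we give a modulated graph of type $A_2^{(1)}$ for which some member of $B$ is not maximal. So the modulated graph in Theorem A cannot be arbitrary, and finite-dimensionality cannot simply be dropped from Theorem B.

Our results concern crystals. We do not extend Fei's basis to non-symmetrizable type.

The method of generic extensions comes from [KS]. The relations in Proposition 3.3 are those used in [TW, NT]. We prove them for all irreducible invariant closed sets, with no use of dimension. The main new argument is in §6.

## 2. Modules and topology

### 2.1. Matrices

Put
$$E(v)=\bigoplus_{i\ne j}\operatorname{Mat}_{v_i\times v_j}(M_{ij}),\qquad G(v)=\prod_i\operatorname{GL}_{v_i}(F_i),\qquad (gx)_{ij}=g_ix_{ij}g_j^{-1}.$$
Let $V_i=F_i^{v_i}$ be the space of row vectors. A point $x\in E(v)$ defines a representation in which $m\in M_{ji}$ sends $u\in V_i$ to $m\cdot(ux_{ij})\in V_j$. By nondegeneracy, every representation on $\bigoplus V_i$ arises exactly once. The preprojective relations of [DR] become
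$$\mu_i(x):=\sum_jx_{ij}\cdot x_{ji}=0.$$

The subset $\Lambda(v)\subset E(v)$ is defined by these relations and by nilpotency. Nilpotency means that all paths of length $|v|$ act as zero. It suffices to test this on elements of fixed left bases, so it is a finite system of equations in $x$. Equivalently, all composition factors are among the $S_i$. Equivalently again, some $gx$ is strictly triangular for a total order on the standard basis of $\bigoplus V_i$.

Fix $i$. For each $j$, choose a left $F_i$-basis of $M_{ij}$ and the dual right $F_i$-basis of $M_{ji}$. In these bases, $(x_{ij})_j$ and $(x_{ji})_j$ become matrices
$$P_i\in\operatorname{Mat}_{v_i\times n_i}(F_i),\qquad Q_i\in\operatorname{Mat}_{n_i\times v_i}(F_i),\qquad n_i=2v_i-\langle v,\check\alpha_i\rangle,$$
and $\mu_i=P_iQ_i$. The *$i$-socle* and *$i$-top* of a module are its largest submodule and largest quotient supported at $i$. Their dimensions are
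$$\varphi_i(x)=v_i-\operatorname{rk}P_i,\qquad \varphi_i^*(x)=v_i-\operatorname{rk}Q_i.$$
Since $P_iQ_i=0$ on $\Lambda(v)$,
$$h_i(x):=\varphi_i(x)+\varphi_i^*(x)-\langle v,\check\alpha_i\rangle=n_i-\operatorname{rk}P_i-\operatorname{rk}Q_i\ge0. \tag{3}$$

Transposition identifies $\Lambda(v)$ with the corresponding space for the opposite modulated graph, and exchanges socles with tops. Each statement below therefore has a *dual*, with starred and unstarred symbols exchanged.

### 2.2. The curve topology

Let $t$ be a central indeterminate, and let $F_i(t)$ be the division ring of fractions of the Ore domain $F_i[t]$.

For $M=M_{ij}$ we have $F_i(t)M=MF_j(t)$ inside $M((t))$. Indeed, right multiplication by a nonzero element of $F_j[t]$ is injective on the finite-dimensional $F_i(t)$-space $F_i(t)M$, hence bijective. This gives one inclusion, and the other is symmetric. Call this bimodule $M(t)$.

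For $c\in k$, expansion in powers of $t-c$ embeds $F_i(t)$ in $F_i((t-c))$ and $M(t)$ in $M((t-c))$, compatibly with all products and pairings. An element is *regular* at $c$ if its expansion has no pole. Its *value* is then the constant term. A nonzero polynomial has finitely many roots in $k$, as one sees by expanding its coefficients in a $k$-basis. Hence a nonzero fraction is regular and nonzero at all but finitely many $c\in k$.

A *matrix space* $A$ is a finite product of copies of the $F_i$ and $M_{ij}$. A *curve* in $A$ is an element $x(t)\in A(t)$.

**Definition.** A subset $U\subset A$ is *open* if, for every curve with some value in $U$, we have $x(c)\in U$ for all $c\in k$ outside a set of cardinality less than $|k|$. Subsets of $A$ carry the induced topology.

A *rational map* between matrix spaces is one built from coordinates and constants by sums, products, pairings and inverses of square matrices over the $F_i$. Its domain is the set where these inverses exist. Such a map carries a curve through its domain to a curve, compatibly with values. This gives the first two properties below. The third holds because any two points lie on a line.

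- **(T1)** Points are closed, and the invertible matrices are open in $\operatorname{Mat}_{n\times n}(F_i)$.
- **(T2)** Rational maps have open domains and are continuous.
- **(T3)** Matrix spaces are irreducible.

By (T1), $\varphi_i$ and $\varphi_i^*$ are upper semicontinuous.

When all $\dim_kF_i$ are finite, the Zariski topology also satisfies (T1)–(T3). It is coarser than the curve topology, since then $A(t)=A\otimes_kk(t)$. Sections 3, 4 and 7 use only (T1)–(T3), so they apply to both topologies.

## 3. Generic extensions

A *good correspondence* $\Phi$ from a space $Y$ to a space $Y'$ assigns a nonempty irreducible set $\Phi(y)\subset Y'$ to each $y\in Y$. We require $\{y:\Phi(y)\cap U\ne\emptyset\}$ to be open for every open $U\subset Y'$. Write $\Phi(Z)=\bigcup_{y\in Z}\Phi(y)$.

**Lemma 3.1.** *If $Z\subset Y$ is irreducible, so is $\Phi(Z)$. If $Z'$ is dense in $Z$, then $\Phi(Z')$ is dense in $\Phi(Z)$.*

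*Proof.* Suppose open sets $U_1,U_2$ meet $\Phi(Z)$. Since $Z$ is irreducible, some $y\in Z$ has $\Phi(y)$ meeting both. Then $\Phi(y)$ meets $U_1\cap U_2$. The second assertion is immediate from the definition. ∎

For $x\in\Lambda(v)$, let $\mathcal E_i(x)\subset\Lambda(v+\alpha_i)$ be the set of points having a submodule $S_i$ with quotient isomorphic to $x$. Let $\mathcal R_i(x)$ be the orbit of the quotient of $x$ by its $i$-socle. The duals are $\mathcal E_i^*$ and $\mathcal R_i^*$.

Explicitly, $\mathcal E_i(x)$ is the union of the orbits of the points $x[\xi]$ obtained by replacing $P_i,Q_i$ with
$$\begin{pmatrix}P_i\\0\end{pmatrix},\quad (Q_i\ \ \xi),\qquad\text{where }P_i\xi=0. \tag{4}$$
The relations at the other vertices are unaffected, because the new column multiplies the zero row. Dually, $\mathcal E_i^*$ adds a zero column to $Q_i$ and a row $\eta$ with $\eta Q_i=0$ to $P_i$.

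**Lemma 3.2.** *On each level set of $\varphi_i$ in $\Lambda(v)$, both $\mathcal E_i$ and $\mathcal R_i$ are good correspondences.*

*Proof.* The sets $\mathcal E_i(x)$ and $\mathcal R_i(x)$ are images of nonempty open subsets of matrix spaces under rational maps. They are therefore irreducible. It remains to find a local rational section through any given point of $\mathcal E_i(x_0)$ or $\mathcal R_i(x_0)$.

Choose an invertible submatrix of $P_i(x_0)$ of maximal size, with rows $R$ and columns $S$. Work on the open part of the level set where it stays invertible. There the rows in $R$ span the row space of $P_i(x)$.

Given $g\,x_0[\xi_0]$, keep the entries of $\xi_0$ outside $S$, and solve the equations indexed by $R$ for the remaining entries. This gives a rational $\xi(x)$ with $P_i(x)\xi(x)=0$ and $\xi(x_0)=\xi_0$. The required section is $x\mapsto g\,x[\xi(x)]$.

For $\mathcal R_i$, a change of basis depending rationally on $x$ makes the rows outside $R$ zero. Delete these rows and the corresponding columns of $Q_i$. Then apply a constant group element to reach the given point. ∎

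Let $\mathcal I$ be the set of all irreducible closed $G(v)$-stable subsets $X\subset\Lambda(v)$, for all $v$. Put $\operatorname{wt}X=v$. Define $\varphi_i(X)$, $\varphi_i^*(X)$ and $h_i(X)$ as the values on the dense open subset of $X$ where all $\varphi_j$ and $\varphi_j^*$ are minimal. If $v\ne0$, nilpotency gives some $i$ with $\varphi_i(X)>0$, and dually.

Choose any dense $Z\subset X$ on which $\varphi_i$ is constant, and put
$$e_iX=\overline{\mathcal E_i(Z)},\qquad \rho_iX=\overline{\mathcal R_i(Z)}.$$
By Lemmas 3.1 and 3.2, these sets lie in $\mathcal I$ and do not depend on $Z$. Define $e_i^*$ and $\rho_i^*$ dually.

**Proposition 3.3.** *For $X\in\mathcal I$, the following statements and their duals hold.*

- (a) *$\varphi_i(e_iX)=\varphi_i(X)+1$ and $\rho_ie_iX=\rho_iX$. If $\varphi_i(X)=0$, then $\rho_iX=X$.*
- (b) *If $j\ne i$, then $\varphi_i(e_j^*X)=\varphi_i(X)$ and $e_ie_j^*X=e_j^*e_iX$.*
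- (c) *If $h_i(X)=0$, then $e_iX=e_i^*X$.*
- (d) *If $h_i(X)\ge1$, then $\varphi_i(e_i^*X)=\varphi_i(X)$.*
- (e) *If $h_i(X)\ge2$, then $e_ie_i^*X=e_i^*e_iX$.*

*Proof.* Let $Z\subset X$ be the open set where all $\varphi_j,\varphi_j^*$ are minimal, and let $x\in Z$.

Part (a) follows from (4).

For (b), adding $S_j$ at the top does not change the $i$-socle, and adding $S_i$ at the socle does not change the $j$-top. So the two sides are the closures of $\mathcal E_i\mathcal E_j^*(Z)$ and $\mathcal E_j^*\mathcal E_i(Z)$. Both sets consist of the modules with a filtration whose successive factors are $S_i$, a point of $Z$, and $S_j$.

For the remaining parts, write $P=P_i(x)$ and $Q=Q_i(x)$. The space $N=\{\xi:P\xi=0\}$ contains the column space $N_0$ of $Q$. The space $N^*=\{\eta:\eta Q=0\}$ contains the row space $N_0^*$ of $P$. The product $\eta\xi$ is a perfect pairing between $N^*/N_0^*$ and $N/N_0$. Both quotients have dimension $h_i(X)$, by (3).

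(c) Here $N=N_0$ and $N^*=N_0^*$, so a change of basis removes $\xi$ or $\eta$. Both $\mathcal E_i(x)$ and $\mathcal E_i^*(x)$ are the orbit of $x\oplus S_i$.

(d) Adding the row $\eta$ preserves $\varphi_i$ if $\eta\notin N_0^*$, and raises it by one otherwise. Rows of the first kind exist because $h_i(X)\ge1$.

(e) By the proof of (d), $e_ie_i^*X$ is the closure of the union of the orbits of the points with matrices
$$\begin{pmatrix}P\\ \eta\\0\end{pmatrix},\quad(Q\ \ 0\ \ \xi),\qquad x\in Z,\quad\eta\in N^*\setminus N_0^*,\quad\xi\in N,\quad\eta\xi=0.$$
For fixed $x$ and $\eta$, the allowed $\xi$ form a subspace that properly contains $N_0$, because $h_i(X)\ge2$. Requiring $\xi\notin N_0$ therefore does not change the closure. The resulting description is self-dual, so it also describes $e_i^*e_iX$. ∎

Parts (a), (c), (d) and their duals give
$$h_i(e_iX)=h_i(e_i^*X)=\max(h_i(X)-1,0). \tag{5}$$

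## 4. Proof of Theorem C

Let $B$ be the smallest subset of $\mathcal I$ that contains the point $0=\Lambda(0)$ and is stable under all $e_i$ and $e_i^*$. We will show that it is the set described in Theorem C.

**Lemma 4.1.** *Let $X\in B$. If $\varphi_i(X)>0$, then $X\in e_iB$. If $\varphi_i^*(X)>0$, then $X\in e_i^*B$.*

*Proof.* Use induction on $|\operatorname{wt}X|$. By duality we may assume $X=e_j^*Y$ with $Y\in B$. Suppose $\varphi_i(X)>0$.

- If $j\ne i$, then $\varphi_i(Y)>0$ by (b). So $Y=e_iY'$ with $Y'\in B$, and $X=e_ie_j^*Y'$.
- If $j=i$ and $h_i(Y)=0$, then $X=e_iY$ by (c).
- If $j=i$ and $h_i(Y)\ge1$, then $\varphi_i(Y)>0$ by (d). So $Y=e_iY'$ with $Y'\in B$. By (5), $h_i(Y')\ge2$, and (e) gives $X=e_ie_i^*Y'$.

This proves the first assertion for $X$. Some $\varphi_i(X)$ is positive, so $X$ also has the form $e_iY''$ with $Y''\in B$. The dual argument now proves the second assertion. ∎

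By the lemma and (a), for each $i$ every $X\in B$ is uniquely of the form $e_i^mY$ with $Y\in B$ and $\varphi_i(Y)=0$. Here $m=\varphi_i(X)$ and $Y=\rho_iX$. Thus $e_i$ is injective on $B$, and its partial inverse $f_i$ is defined exactly where $\varphi_i>0$. The dual statements also hold.

Given a word $\mathbf i$ and $X\in B$, put
$$X_0=X,\qquad a_p=\varphi^*_{i_p}(X_{p-1}),\qquad X_p=\rho^*_{i_p}X_{p-1}.$$
By nilpotency, $X_p=0$ for large $p$. We have $X=(e_{i_1}^*)^{a_1}(e_{i_2}^*)^{a_2}\cdots0$. Hence the map $X\mapsto a_{\mathbf i}(X)=(a_p)$ is injective and preserves weights.

**Lemma 4.2.** *We have $\varphi_i(X)=\varphi_i(a_{\mathbf i}(X))$ and $a_{\mathbf i}(e_iX)=e_i\,a_{\mathbf i}(X)$.*

*Proof.* Put $a=a_{\mathbf i}(X)$. We use induction on the last position at which $a$ is nonzero, for all words at once. The case $X=0$ is clear.

Write $X=(e_{i_1}^*)^mY$, where $m=a_1$ and $\varphi_{i_1}^*(Y)=0$. The induction hypothesis applies to $Y$ and the word $\mathbf i'=(i_2,i_3,\dots)$.

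Suppose $i\ne i_1$. Then (b) and its dual give
$$\varphi_i(X)=\varphi_i(Y),\qquad e_iX=(e_{i_1}^*)^me_iY,\qquad \varphi_{i_1}^*(e_iY)=0.$$
Both assertions follow.

Suppose $i=i_1$, and put $h=h_i(Y)=\varphi_i(Y)-\langle\operatorname{wt}Y,\check\alpha_i\rangle$. Then
$$\sigma_1(a)=\varphi_i(Y)+m-h,\qquad \max_{p\ge2,\ i_p=i}\sigma_p(a)=\varphi_i(Y).$$
By (c), (d) and (5), $\varphi_i(X)=\varphi_i(Y)+\max(m-h,0)$. This equals $\varphi_i(a)$.

If $m\ge h$, then $h_i(X)=0$, so $e_iX=(e_i^*)^{m+1}Y$. The first coordinate increases, as required.

If $m<h$, then $h_i((e_i^*)^sY)\ge2$ for $0\le s<m$. So $e_iX=(e_i^*)^me_iY$ by (e). Also $\varphi_i^*(e_iY)=0$ by the dual of (d). Hence $e_i$ acts on the remaining coordinates, as required. ∎

By Lemma 4.1, the $e_i$ alone generate $B$ from $0$. So $a_{\mathbf i}:B\to B_{\mathbf i}$ is a crystal isomorphism. Dually, $(B,e_i^*)\cong B(-\infty)$.

It remains to identify the strata. With $a'=(a_2,a_3,\dots)$, the definitions give
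$$\Lambda^a_{\mathbf i}=(\mathcal E^*_{i_1})^{a_1}\bigl(\Lambda^{a'}_{\mathbf i'}\cap\{\varphi^*_{i_1}=0\}\bigr).$$
We use the same induction as in Lemma 4.2. The intersection on the right is nonempty exactly when $a'=a_{\mathbf i'}(Y)$ for some $Y\in B$ with $\varphi_{i_1}^*(Y)=0$. It is then dense in $Y$.

This condition says precisely that $a=a_{\mathbf i}(X)$ for some $X\in B$, namely $X=(e_{i_1}^*)^{a_1}Y$. In that case $\Lambda^a_{\mathbf i}$ is dense in $X$ by Lemma 3.1. This proves parts 1 and 2.

Let $B(v)$ be the set of members of $B$ of weight $v$. It is finite, since each member is obtained from $0$ by $|v|$ operators. Its members cover $\Lambda(v)$, since the strata do. This proves part 3. ∎

To obtain the first isomorphism in (2), it is now enough to prove:

> **(I)** No member of $B(v)$ is properly contained in another.

## 5. Finite-dimensional division algebras

Assume that all $\dim_kF_i$ are finite, and use the Zariski topology. The dimension of an irreducible set is the transcendence degree over $k$ of its function field. A proper irreducible closed subset has smaller dimension.

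We show by induction that $\dim X=\frac12\dim_kE(v)$ for $X\in B(v)$. For $v\ne0$, write $X=e_i^mY$ with $m>0$ and $\varphi_i(Y)=0$. Put $r=v_i-m$ and $Z=Y\cap\{\varphi_i=0\}$. Choose $r$ columns of $P_i$ that form an invertible matrix at some point of $Z$. Let $Z'\subset Z$ be the open set where they do so.

In $\mathcal E_i^m(Z)$, consider the open subset where these columns and the first $r$ rows of $P_i$ form an invertible matrix. It is dense in $X$. Its points are uniquely of the form
$$P_i=\begin{pmatrix}\bar P\\A\bar P\end{pmatrix},\qquad Q_i=(\bar Q-\Xi A\ \ \ \Xi),\qquad\bar P\,\Xi=0.$$
Here $\bar P,\bar Q$ and the arrows not incident to $i$ form a point of $Z'$. The matrix $A$ is $m\times r$ and $\Xi$ is $n_i\times m$.

The equation $\bar P\,\Xi=0$ determines $r$ rows of $\Xi$ rationally and leaves the others free. So there are mutually inverse rational maps between our open subset and
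$$Z'\times F_i^{\,mr+m(n_i-r)}=Z'\times F_i^{\,mn_i}.$$
Consequently
$$\dim X-\dim Y=mn_i\dim_kF_i=\tfrac12\bigl(\dim_kE(v)-\dim_kE(v-m\alpha_i)\bigr).$$

This proves the dimension formula, and hence (I), in the Zariski topology. An inclusion between curve closures of strata gives an inclusion between their Zariski closures. So (I) also holds in the curve topology. Together with §7, this proves Theorem B. ∎

## 6. Arbitrary Cartan matrices

We now construct a modulated graph for which every $X\in B$ has a point lying on no other member of $B$.

### 6.1. Field systems

A *field system* $F$ of type $C$ consists of:

- fields $F_i$ of characteristic zero, for $i\in I$;
- fields $F_{ij}=F_{ji}$, whenever $c_{ij}<0$;
- embeddings $F_i\subset F_{ij}$ of degree $|c_{ij}|$.

Order $I$, and put $s_{ij}=1$ and $s_{ji}=-1$ for $i<j$. A field system defines a modulated graph with Cartan matrix $C$:
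$$M_{ij}=F_{ij},\qquad m\cdot m'=s_{ij}\operatorname{Tr}_{F_{ij}/F_i}(mm').$$
Here $M_{ij}=0$ if $c_{ij}=0$. We write $\Lambda_F(v)$ when the system must be specified.

An *extension* $F\to F'$ is a compatible family of field embeddings, between systems of type $C$, that commutes with the traces. It need not fix a given ground field. It takes trace-dual bases to trace-dual bases. Hence it maps $\Lambda_F(v)$ to $\Lambda_{F'}(v)$ and preserves all strings. Examples are the extensions to Laurent and Puiseux series,
$$F\subset F((t))\subset\widehat F:=\bigcup_nF((t^{1/n})).$$

A *derivation* of $F$ is a compatible family of derivations of its fields. Derivations commute with the traces, since the field extensions are finite and separable.

An *integral* on $F$ is a family of nonzero additive maps $\int_i:F_i\to W$ to a $\mathbb Q$-vector space $W$, such that
$$\int_i\circ\operatorname{Tr}_{F_{ij}/F_i}=\int_j\circ\operatorname{Tr}_{F_{ij}/F_j}=:\int_{ij}.$$
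Integrals and derivations extend coefficientwise to $F((t))$ and $\widehat F$.

An integral defines a biadditive, skew-symmetric, $G(v)$-invariant form on $E(v)$:
$$\omega(y,y')=\sum_{c_{ij}<0}s_{ij}\int_{ij}\operatorname{tr}(y_{ij}y'_{ji}).$$
The sum runs over ordered pairs. The terms involving a fixed vertex $i$ add up to
$$\int_i\operatorname{tr}\bigl(P_i(y)Q_i(y')-P_i(y')Q_i(y)\bigr). \tag{6}$$

For $b\in\prod_i\operatorname{Mat}_{v_i\times v_i}(F_i)$, put $[b,x]_{ij}=b_ix_{ij}-x_{ij}b_j$. For $x\in\Lambda_F(v)$, define the $\mathbb Q$-subspace
$$D_x=\{\partial x+[b,x]\ :\ \partial\text{ a derivation of }F,\ b\text{ as above}\}\subset E(v).$$
Since $\partial(gx)=g(\partial x+[g^{-1}\partial g,x])$, we have $D_{gx}=gD_x$.

The next lemma is a form of Lusztig's theorem that the nilpotent variety is isotropic [L, §12].

**Lemma 6.1.** *For every integral and every $x\in\Lambda_F(v)$, we have $\omega(D_x,D_x)=0$.*

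*Proof.* Put $d\mu_i(y)=P_i(x)Q_i(y)+P_i(y)Q_i(x)$. By (6),
$$\omega([b,x],y)=\sum_i\int_i\operatorname{tr}\bigl(b_i\,d\mu_i(y)\bigr).$$
This vanishes for $y\in D_x$, because $d\mu_i(\partial x)=\partial\mu_i(x)=0$ and $d\mu_i([b',x])=[b'_i,\mu_i(x)]=0$.

By $G(v)$-invariance we may assume that $x$ is strictly triangular. Then $\partial x$ and $\partial'x$ are strictly triangular for the same order. Every matrix trace in $\omega(\partial x,\partial'x)$ is therefore zero. ∎

Call $x\in\Lambda_F(v)$ *Lagrangian* if $D_x^\perp=D_x$ for some integral on $F$. This property is $G(v)$-invariant.

**Lemma 6.2.** *A Lagrangian point over $F$ remains Lagrangian over $\widehat F$.*

*Proof.* Suppose $y=\sum y_rt^r$ is orthogonal to the space $D_x$ formed over $\widehat F$. Then each $y_r$ is orthogonal to the space $D_x$ formed over $F$. Write each nonzero $y_r$ as $\partial_rx+[b_r,x]$. The sum $\partial=\sum t^r\partial_r$ is a derivation of $\widehat F$, and $y=\partial x+[\sum t^rb_r,x]$. The opposite inclusion is Lemma 6.1. ∎

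**Proposition 6.3 (rigidity).** *Let $x\in\Lambda_F(v)$ be Lagrangian. Let $x(t)\in\Lambda_{F((t))}(v)$ have power series entries and constant term $x$. Then there are an automorphism $\theta$ of the system $F((t))$ fixing $t$, and an element $g\in\prod_i\operatorname{GL}_{v_i}(F_i[[t]])$, such that*
$$g\,\theta(x(t))=x.$$

*Proof.* Suppose $x(t)\equiv x+t^my\pmod{t^{m+1}}$ with $m\ge1$. Apply Lemma 6.1 over $F((t))$, where $d/dt$ is also a derivation. For all $\partial$ and $b$ defined over $F$, it gives
$$\omega\Bigl(\partial x(t)+[b,x(t)],\ \frac{dx(t)}{dt}\Bigr)=0.$$
The coefficient of $t^{m-1}$ is $m\,\omega(\partial x+[b,x],y)$. So $y\in D_x^\perp=D_x$, say $y=\partial_mx+[b^{(m)},x]$.

The operator $\exp(-t^m\partial_m)$ is an automorphism of $F((t))$ fixing $t$. The point
$$(1-t^mb^{(m)})\,\exp(-t^m\partial_m)\bigl(x(t)\bigr)$$
lies in $\Lambda_{F((t))}(v)$ and is congruent to $x$ modulo $t^{m+1}$.

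Repeat this for $m=1,2,\dots$. The $m$th correction is the identity modulo $t^m$, so the composites converge $t$-adically to a pair $(g,\theta)$. On each power series ring, $\theta$ is a ring endomorphism that fixes $t$ and is the identity modulo $t$. It is therefore an automorphism. ∎

### 6.2. The modulated graph of Theorem A

The construction is an infinite version of folding. We perform it separately for each connected component of the Dynkin diagram, so we describe it for indecomposable $C$.

Let $T$ be the tree with vertices labelled by $I$ in which a vertex labelled $i$ has exactly $|c_{ij}|$ neighbours labelled $j$ for each $j\ne i$, and none labelled $i$. It can be built outwards from one vertex, because $c_{ij}\ne0$ if and only if $c_{ji}\ne0$. No symmetrizer is needed.

Let $\Gamma$ be the group of label-preserving automorphisms of $T$. Extending maps outwards shows that $\Gamma$ is transitive on the set $T_i$ of vertices labelled $i$. It is also transitive on the set $T_{ij}$ of edges with end labels $i,j$.

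For a field $K$ of characteristic zero, let
$$L_K=K(z_{u,n}:\ u\text{ a vertex of }T,\ n\ge1).$$
The group $\Gamma$ acts by permuting the indeterminates. Define
$$F_i^K=\{\Gamma\text{-equivariant maps }T_i\to L_K\},\qquad F_{ij}^K=\{\Gamma\text{-equivariant maps }T_{ij}\to L_K\}.$$
The endpoint map $T_{ij}\to T_i$ gives an inclusion $F_i^K\subset F_{ij}^K$.

Evaluate at a vertex $u\in T_i$ and an incident edge $\epsilon\in T_{ij}$. This identifies the inclusion with $L_K^{\Gamma_u}\subset L_K^{\Gamma_\epsilon}$. The stabilizer $\Gamma_u$ is profinite and acts faithfully on $L_K$ with open stabilizers. Galois theory gives
$$[F_{ij}^K:F_i^K]=[\Gamma_u:\Gamma_\epsilon]=|c_{ij}|,\qquad(\operatorname{Tr}f)(u)=\sum_{\epsilon\in T_{ij},\ \epsilon\ni u}f(\epsilon). \tag{7}$$
So $F^K$ is a field system of type $C$. By (7), every field embedding $K\to K'$ induces an extension $F^K\to F^{K'}$.

**The modulated graph of Theorem A is that of $F=F^{\mathbb C}$, with $k=\mathbb C$.** We need three of its properties.

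**(F1) It has an integral.** We use the variational derivative of the formal calculus of variations:
$$\int_if=\Bigl(\sum_{u\in T_i}\frac{\partial f(u)}{\partial z_{w,n}}\Bigr)_{w,n}\in\prod_{w,n}L_{\mathbb C}.$$
Each sum is finite, since $f(u)$ involves only vertices within a bounded distance of $u$, and $T$ is locally finite.

For $f\in F_{ij}$, formula (7) shows that the integrals of its two traces both have components $\sum_{\epsilon\in T_{ij}}\partial f(\epsilon)/\partial z_{w,n}$. Finally, $\int_i$ is nonzero on the element $z_{i,n}:u\mapsto z_{u,n}$. For decomposable $C$, take the direct sum of the target spaces.

**(F2) It has unused variables.** Fix finitely many elements of the fields of $F$. They involve only variables with $n\le n_0$, for some $n_0$. Given $f_1,\dots,f_r\in F_i$, there is a derivation of $F$ that kills the fixed elements and sends $z_{i,n_0+s}$ to $f_s$ for $1\le s\le r$.

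To construct it, set $\partial z_{u,n_0+s}=f_s(u)$ for $u\in T_i$, and let $\partial$ kill $\mathbb C$ and all other variables. This derivation of $L_{\mathbb C}$ commutes with $\Gamma$, so it induces a derivation of $F$.

**(F3) A transcendental constant can be replaced by $t$.** Let $K_0\subset\mathbb C$ be a countable subfield, and let $c\in\mathbb C$ be transcendental over $K_0$. Then there is an extension $\kappa:F\to\widehat F$ that is the identity on $F^{K_0}$ and sends $c$ to $t$.

Indeed, the Puiseux field $\widehat{\mathbb C}$ is algebraically closed and has the cardinality of $\mathbb C$. So the isomorphism $K_0(c)\to K_0(t)$ extends to an embedding $\mathbb C\to\widehat{\mathbb C}$. This gives an extension $F\to F^{\widehat{\mathbb C}}$.

Inside the Puiseux field over $L_{\mathbb C}$, the $z_{u,n}$ are algebraically independent over $\widehat{\mathbb C}$, as one sees by comparing coefficients. So $L_{\widehat{\mathbb C}}$ embeds $\Gamma$-equivariantly in that field. By (7), this gives an extension $F^{\widehat{\mathbb C}}\to\widehat F$. Let $\kappa$ be the composite.

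### 6.3. Separating the members of $B$

Call $x\in\Lambda_F(v)$ *generic* if it becomes Lagrangian under some extension $F\to F'$. For generic $x$, let $U(x)$ be the set of generic points that have the same string as $x$ for every word.

**Proposition 6.4.** *The set $U(x)$ is open in $\Lambda_F(v)$.*

*Proof.* We show that $U(x)\cup(E(v)\setminus\Lambda_F(v))$ is open in $E(v)$. Take a curve $y(t)$ with a value in this set. After translating $t$, we may assume this value is $y(0)$.

Suppose some equation of $\Lambda(v)$ does not vanish identically on $y(t)$. Then all but finitely many $y(c)$ lie outside $\Lambda_F(v)$, and we are done.

Otherwise $y(t)\in\Lambda_{F((t))}(v)$ and $y(0)\in U(x)$. Choose an extension $\iota:F\to F'$ for which $\iota y(0)$ is Lagrangian, and apply it coefficientwise to series. Proposition 6.3 gives
$$g\,\theta(\iota y(t))=\iota y(0).$$
Extend $\theta$ to $\widehat{F'}$ by fixing every $t^{1/n}$.

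The entries of $y(t)$ are quotients of polynomials with coefficients in $F^{K_0}$, for some countable subfield $K_0\subset\mathbb C$. Let $c$ be transcendental over $K_0$, and take $\kappa$ from (F3). Each denominator $d$ satisfies $\kappa(d(c))=d(t)\ne0$. So $y(c)$ is defined, and $\kappa(y(c))=y(t)$.

The extension $\theta\iota\kappa:F\to\widehat{F'}$ therefore carries $y(c)$ into the orbit of $\iota y(0)$. That point is Lagrangian over $\widehat{F'}$, by Lemma 6.2. Thus $y(c)$ is generic and has the same strings as $y(0)$. This holds for all but countably many $c$. ∎

**Corollary 6.5.** *If a generic point $x$ lies in $X\in B$, then $a_{\mathbf i}(x)=a_{\mathbf i}(X)$ for every word $\mathbf i$. In particular, $\varphi_i^*(x)=\varphi_i^*(X)$ for all $i$, and $x$ lies in no other member of $B$.*

*Proof.* The set $U(x)\cap X$ is nonempty and open in $X$. It therefore meets the stratum with string $a_{\mathbf i}(X)$, which is dense in $X$. This proves the first assertion. For the rest, take a word starting with $i$, and use the injectivity of $a_{\mathbf i}$ on $B$. ∎

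**Proposition 6.6.** *Every $X\in B$ contains a point that is Lagrangian for the integral (F1).*

*Proof.* Use induction on $|\operatorname{wt}X|$, the case $X=0$ being trivial. Write $X=(e_i^*)^mY$ with $m>0$ and $\varphi_i^*(Y)=0$. Choose $\bar x\in Y$ Lagrangian for (F1), with matrices $\bar P,\bar Q$ at $i$.

Put $r=v_i-m$, where $v=\operatorname{wt}X$. By Corollary 6.5, $\varphi_i^*(\bar x)=0$, so $\bar Q$ has rank $r$. Choose an $(n_i-r)\times n_i$ matrix $\pi$ whose rows form a basis of the left kernel of $\bar Q$. The right kernel of $\pi$ is then the column space of $\bar Q$.

Let $\zeta$ be an $m\times(n_i-r)$ matrix of distinct variables $z_{i,n}$. Choose them unused, in the sense of (F2), by $\bar x$, $\pi$ and the bases chosen in §2.1. Define $x\in(\mathcal E_i^*)^m(\bar x)\subset X$ by
$$P_i(x)=\begin{pmatrix}\bar P\\ \zeta\pi\end{pmatrix},\qquad Q_i(x)=(\bar Q\ \ 0).$$

Write an element of $E(v)$ as $(\bar y,p,q)$. Here $\bar y\in E(v-m\alpha_i)$, while $p$ consists of the last $m$ rows of $P_i$ and $q$ of the last $m$ columns of $Q_i$. By (6),
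$$\omega\bigl((\bar y,p,q),(\bar y',p',q')\bigr)=\omega(\bar y,\bar y')+\int_i\operatorname{tr}(pq'-p'q).$$

The space $D_x$ contains three kinds of vectors. An asterisk denotes an entry whose value does not matter.

1. The vector $(0,\zeta'\pi,0)$, for every $m\times(n_i-r)$ matrix $\zeta'$. Use (F2) with $\partial\zeta=\zeta'$.
2. A vector $(\delta,*,0)$, for every $\delta=\partial\bar x+[b,\bar x]\in D_{\bar x}$. Use the same $\partial$, and extend $b$ by zero.
3. A vector $(*,0,\bar Q\beta)$, for every $r\times m$ matrix $\beta$. Use $b$ supported at $i$, with $b_i=\begin{pmatrix}0&-\beta\\0&0\end{pmatrix}$.

Let $y=(\bar y,p,q)\in D_x^\perp$. We must show that $y\in D_x$. By Lemma 6.1, subtracting an element of $D_x$ keeps $y$ in $D_x^\perp$. Also, since $F_i$ is a field and $\int_i\ne0$, the pairing $\int_i\operatorname{tr}(AA')$ on matrices is nondegenerate.

Pairing $y$ with vectors of the first kind gives $\pi q=0$. Hence $q=\bar Q\beta$ for some $\beta$. After subtracting a vector of the third kind, we may assume $q=0$.

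Pairing with vectors of the second kind now gives $\bar y\in D_{\bar x}^\perp=D_{\bar x}$. After subtracting a vector of the second kind, we may assume $y=(0,p,0)$.

Finally, pairing with vectors of the third kind gives $p\bar Q=0$. So $p=\zeta'\pi$ for some $\zeta'$, and $y$ is of the first kind. ∎

Now suppose $X\subset X'$ in $B(v)$. Proposition 6.6 gives a generic point of $X$. It also lies in $X'$, so $X=X'$ by Corollary 6.5. This proves (I), and hence the first isomorphism of Theorem A for both families of operators.

## 7. The crystals $B(-\lambda)$

Let $H=\prod_i\operatorname{Mat}_{\lambda_i\times v_i}(F_i)$, and give $\Lambda(v)\times H$ the topology induced from the matrix space $E(v)\times H$. Let $\Lambda(v,\lambda)$ consist of the pairs $(x,\psi)$ for which the rows of the $\psi_i$ generate the module $x$.

The group $G(v)$ acts freely on $\Lambda(v,\lambda)$, with $\psi_i\mapsto\psi_ig_i^{-1}$. Put
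$$\mathfrak L(v,\lambda)=\Lambda(v,\lambda)/G(v),$$
with the quotient topology. This is the analogue of Nakajima's Lagrangian quiver variety. The next result follows the approach of [Sai] and completes the proofs of Theorems A and B.

**Proposition 7.1.** *Assume (I). Then $\coprod_v\operatorname{Irr}\mathfrak L(v,\lambda)$ is naturally in bijection with*
$$B^\lambda=\{X\in B:\varphi_i^*(X)\le\lambda_i\text{ for all }i\}.$$
*With the restricted operators and with weights shifted by $-\lambda$, this set is $B(-\lambda)$.*

*Proof.* The correspondence $x\mapsto\{x\}\times H$ is good. By Lemma 3.1 and (I), the components of $\Lambda(v)\times H$ are the sets $X\times H$ with $X\in B(v)$.

Since $x$ is nilpotent, $\psi$ generates $x$ exactly when $\binom{Q_i}{\psi_i}$ has rank $v_i$ for every $i$. This condition is open. It holds somewhere on $X\times H$ exactly when $X\in B^\lambda$. This describes the components of $\Lambda(v,\lambda)$. They are $G(v)$-stable, so their images are the distinct components of the quotient.

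For $X\in B^\lambda$, the left side of (1) equals
$$h_i(X)+\bigl(\lambda_i-\varphi_i^*(X)\bigr),$$
a sum of two nonnegative terms. By Proposition 3.3, $e_i$ preserves $\varphi_j^*$ for $j\ne i$. It preserves $\varphi_i^*$ if $h_i(X)>0$, and raises it by one otherwise.

So $e_iX\in B^\lambda$ exactly when (1) holds. The same observations show that $B^\lambda$ is stable under the $f_i$ wherever they are defined. Hence $B^\lambda$ is the set generated from $0$ under the rule (1). ∎

## 8. Components do not suffice for every modulated graph

Choose a field $K\supset\mathbb C$ with a $\mathbb C$-automorphism $\tau$ such that every $A\in\operatorname{GL}_2(K)$ has the form $\tau(g)g^{-1}$. Such a pair exists. Given $A$, adjoin a matrix $g$ of indeterminates and set $\tau(g)=Ag$. Do this for all $A$, repeat countably often, and take the union.

Let $C$ have type $A_2^{(1)}$, with $I=\{1,2,3\}$. Take the field system in which all fields are $K$. All embeddings are the identity, except that $F_1\to F_{13}$ is $\tau$. Let $k=\mathbb C$ and $v=(2,2,2)$.

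The set
$$X=\{x_{21}=x_{31}=x_{32}=0\}$$
is the stratum with string $(2,2,2,0,\dots)$ for a word beginning $1,2,3$. It is closed, so $X\in B$.

Let $x^0\in X$ have $x_{12}=x_{23}=x_{13}=1$. Its orbit consists of the triples
$$(g_1g_2^{-1},\ g_2g_3^{-1},\ \tau(g_1)g_3^{-1}).$$
By the choice of $(K,\tau)$, these are all triples of invertible matrices. So the orbit is dense in $X$.

The preprojective relations are
$$x_{12}x_{21}+\tau^{-1}(x_{13}x_{31})=0,\qquad x_{23}x_{32}=x_{21}x_{12},\qquad x_{31}x_{13}+x_{32}x_{23}=0.$$
Let $J=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. For $c\in\mathbb C$, the relations hold at the point $x^c$ with
$$x_{12}=x_{23}=x_{13}=1,\qquad x_{21}=x_{32}=cJ,\qquad x_{31}=-cJ.$$
This module is nilpotent. Indeed, the second basis vectors span a submodule, and $x_{21},x_{32},x_{31}$ vanish on both this submodule and the quotient.

The line $\{x^c\}$ is irreducible, so it lies in one member $X'$ of $B(v)$. It does not lie in $X$. On the other hand, $X'$ is closed and $G(v)$-stable and contains $x^0$, so it contains $X$. Thus $X\subsetneq X'$.

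For this modulated graph, $\Lambda(v)$ has strictly fewer irreducible components than $B(-\infty)$ has elements of weight $v$. The argument applies to every topology satisfying (T1)–(T3).
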